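\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Capacity}{\operatorname{Cap}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}

\title[Elliptic measure of full packing dimension]{A short proof that elliptic measure can have full packing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guill\'en-Mola recently found a bounded domain in $\R^n$, $n\geq 2$, on which the elliptic measure of every uniformly elliptic matrix has packing dimension $n$. We give a simpler proof of this theorem, based on Poincar\'e's inequality and weak compactness in $W^{1,2}$. It treats all dimensions at once, and it uses neither fundamental solutions nor the theory of regular boundary points.
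\end{abstract}

\maketitle

\section{Introduction}

A central question about the harmonic measure $\omega_\Omega$ of a domain $\Omega\subset\R^n$ is how small a set of full measure can be. Write $\dim_\HH\omega_\Omega$ and $\dim_P\omega_\Omega$ for the infima of the Hausdorff and of the packing dimensions of the sets $E$ with $\omega_\Omega(E^c)=0$. Bourgain's constant and its packing analogue are
$$
b_n\coloneqq n-\sup_{\Omega}\dim_\HH\omega_\Omega
\quad\text{and}\quad
p_n\coloneqq n-\sup_{\Omega}\dim_P\omega_\Omega.
$$

This note is about the second one, so let us recall how packing dimension is defined. The premeasure $\PP^s_0(E)$ is the limit, as $\varepsilon\to0$, of the supremum of $\sum_i(2\rho_i)^s$ over all disjoint families of balls with centers in $E$ and radii $\rho_i\leq\varepsilon$. Then
$$
\PP^s(E)\coloneqq\inf\Big\{\sum_{i\geq1}\PP_0^s(E_i):E\subset\bigcup_{i\geq1}E_i\Big\},
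\qquad
\dim_PE\coloneqq\inf\{s\geq 0:\PP^s(E)=0\}.
$$

We work with general operators $L_A=-\divv(A\nabla\cdot)$ on a bounded domain $\Omega$. The matrix $A$ is real, measurable, possibly nonsymmetric, and uniformly elliptic: for some $\lambda\geq1$, almost every $x\in\Omega$ and all $\xi,\zeta\in\R^n$,
$$
\langle A(x)\xi,\xi\rangle\geq\lambda^{-1}|\xi|^2
\quad\text{and}\quad
\langle A(x)\xi,\zeta\rangle\leq\lambda|\xi||\zeta|.
$$
Let $h_f$ be the Perron solution of $L_Ah=0$ in $\Omega$ with data $f\in C(\partial\Omega)$. The elliptic measure with pole $x\in\Omega$ is the probability measure on $\partial\Omega$ determined by $h_f(x)=\int f\,d\omega^x_{\Omega,A}$. Harnack's inequality shows that its null sets are the same for all poles, and we usually omit $x$. We refer to \cite{HKM} for this background.

Jones and Wolff \cite{JW} proved that $b_2=1$. For $n\geq3$, Bourgain \cite{Bourgain} proved that $b_n>0$, and Wolff's snowflakes \cite{Wolff,LVV} show that $b_n<1$. Recent preprints of Colbrook and Sadeghi \cite{CS} and of Badger and Jain \cite{BJ} give $b_n>1-e^{-2}$. As for packing dimension, Housworth \cite{Housworth} showed that $\dim_P\omega_\Omega=1$ for simply connected planar domains, and Albert, Badger and Genschaw \cite[Challenge 7]{ABG} asked whether $p_n>0$. Guill\'en-Mola showed that $p_n=0$, in the following strong form.

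\begin{theorem}[{\cite[Theorem 1.1]{GM}}]\label{thm:main}
For each $n\geq2$ there is a bounded domain $\Omega\subset\R^n$ on which every uniformly elliptic matrix $A$ satisfies $\dim_P\omega_{\Omega,A}=n$.
\end{theorem}

Our aim is to give a simpler proof. We keep the geometric idea of \cite{GM}: the domain is $B(0,1)\setminus K$, where $K$ is obtained by repeatedly replacing a set with a fine lattice of tiny balls. In \cite{GM} the radii obey an explicit recursion, which is different for $n=2$ and $n\geq3$, and $K$ is shown to have positive capacity by estimating the potential of a measure on it. The elliptic measure is then bounded above through pointwise estimates for the fundamental solution of $L_A$. Its positivity on $K$ comes from the theorems of Kellogg and of Littman, Stampacchia and Weinberger on regular points.

We replace these steps with one soft statement, Lemma~\ref{lemma:lattice}: as $\delta\to0$, a $\delta$-lattice of balls of capacity $\delta^n\log(1/\delta)$ inside an open set recovers the whole capacity of that set. So $K$ has positive capacity as long as each lattice is fine enough. On the other hand, $O(\delta^{-s})$ of these balls have negligible capacity when $s<n$. It then suffices to know two qualitative facts, namely that elliptic measure charges $K$ and does not charge compact sets of capacity zero. Each takes a few lines from the weak formulation of the Dirichlet problem. Unlike \cite{GM}, we do not obtain explicit radii, but the theorem does not require them.

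The tools are classical, and only their use for Theorem~\ref{thm:main} is claimed as new. Lemma~\ref{lemma:lattice} is a form of the solidification of ``crushed ice'' studied by Rauch and Taylor \cite{RT}. The estimate \eqref{eq:mazya} behind it is Maz'ya's capacitary Poincar\'e inequality \cite[\S10.1.2]{Mazya}, whose usual proof we include. The two qualitative facts are also well known, see \cite{HKM}. For a related inductive construction of small nonpolar Cantor sets, see Hansen and Netuka \cite[Theorem 8.10]{HN}.

The set $K$ is built in Section~\ref{sec:construction}, without reference to any matrix. Section~\ref{sec:elliptic} deals with its elliptic measure, and Section~\ref{sec:proof} finishes the proof.

\subsection*{Notation}
We fix $n\geq2$. The symbol $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $n$, and $\lesssim_\lambda$ also allows dependence on $\lambda$. The open ball of center $x$ and radius $r$ is $B(x,r)$. A norm without subscript is that of $W^{1,2}(\R^n)$, that is, $\|u\|^2=\int_{\R^n}(u^2+|\nabla u|^2)$.

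\section{Construction of \texorpdfstring{$K$}{K}}\label{sec:construction}

Call $u\in W^{1,2}(\R^n)$ \emph{admissible} for a set $E$ if $u=1$ a.e.\ on some open set containing $E$. The Sobolev capacity of $E$ is
$$
\Capacity(E)\coloneqq\inf\{\|u\|^2:u\text{ is admissible for }E\}.
$$
It is monotone and translation invariant. By truncation we may restrict the infimum to $0\leq u\leq1$, and taking maxima of such functions shows that $\Capacity$ is finitely subadditive. About balls we need only the crude facts
\begin{equation}\label{eq:balls}
r^{n-1}\lesssim\Capacity(B(0,r))\quad\text{and}\quad\lim_{r\to0}\Capacity(B(0,r))=0.
\end{equation}
The first follows from the Sobolev embedding $W^{1,2}\subset L^{2n/(n-1)}$. For the second, the function $v$ equal to $\log\log(1/|x|)$ on $B(0,1/e)$ and to $0$ elsewhere lies in $W^{1,2}(\R^n)$, and for every $\varepsilon>0$ the function $\min(\varepsilon v,1)$ equals $1$ near the origin and has norm at most $\varepsilon\|v\|$.

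For small $r>0$, define the spacing $\delta=\delta(r)\in(0,1/e)$ by
\begin{equation}\label{eq:delta}
\delta^n\log(1/\delta)=\Capacity(B(0,r)).
\end{equation}
By \eqref{eq:balls}, as $r\to0$ we have $\delta\to0$ and $(r/\delta)^{n-1}\lesssim\delta\log(1/\delta)\to0$. From now on $r$ is always small enough that $r\leq\delta/4$. For $z\in\delta\Z^n$ let $Q_z\coloneqq z+[-\delta/2,\delta/2]^n$, and for a bounded open set $U$ let
$$
U[r]\coloneqq\bigcup_{z\in\delta\Z^n,\ Q_z\subset U}B(z,r).
$$
This is a finite union of balls whose closures are disjoint and lie in $U$.

\begin{lemma}\label{lemma:lattice}
If $U$ is bounded and open, then $\Capacity(U[r])\to\Capacity(U)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $u$ be admissible for $U[r]$, let $Q=Q_z\subset U$, and let $m$ be the mean of $u$ on $Q$. Poincar\'e's inequality says that $\int_Q|u-m|^2\lesssim\delta^2\int_Q|\nabla u|^2$. Take a smooth cutoff $0\leq\eta\leq1$ supported in $Q$, with $\eta=1$ on $B(z,\delta/4)$ and $|\nabla\eta|\lesssim1/\delta$. The function $\eta(u-m)$ equals the constant $1-m$ a.e.\ on $B(z,r)$, so
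$$
|1-m|^2\Capacity(B(z,r))\leq\|\eta(u-m)\|^2\lesssim\int_Q|\nabla u|^2.
$$
In view of \eqref{eq:delta}, this gives
\begin{equation}\label{eq:mazya}
\int_Q|1-u|^2=\delta^n|1-m|^2+\int_Q|u-m|^2\lesssim\Big(\frac1{\log(1/\delta)}+\delta^2\Big)\int_Q|\nabla u|^2.
\end{equation}

Since $\Capacity(U[r])\leq\Capacity(U)<\infty$, it is enough to prove that $\ell\coloneqq\liminf_{r\to0}\Capacity(U[r])$ is at least $\Capacity(U)$. Choose $\rho_j\to0$ and $u_j$ admissible for $U[\rho_j]$ with $\|u_j\|^2\to\ell$. Along a subsequence, $u_j$ converges weakly in $W^{1,2}(\R^n)$ to some $u_\infty$. Any compact subset of $U$ is covered by the cubes $Q_z\subset U$ once $\delta$ is small, so summing \eqref{eq:mazya} over these cubes shows that $u_j\to1$ in $L^2_{\loc}(U)$. Hence $u_\infty=1$ a.e.\ on $U$, and $\Capacity(U)\leq\|u_\infty\|^2\leq\ell$.
\end{proof}

Start with $U_0\coloneqq B(0,1/2)$ and $c\coloneqq\Capacity(U_0)/2>0$. For $k=1,2,\dots$, use Lemma~\ref{lemma:lattice} to pick $r_k<1/k$ so small that
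$$
U_k\coloneqq U_{k-1}[r_k]\quad\text{still satisfies}\quad\Capacity(U_k)>c.
$$
Put $\delta_k\coloneqq\delta(r_k)$, so that $\delta_k\to0$, and define
$$
K\coloneqq\bigcap_{k\geq0}U_k=\bigcap_{k\geq0}\overline{U_k},
\qquad
\Omega\coloneqq B(0,1)\setminus K.
$$
Then $K$ is compact, and $\Omega$ is a domain because it is the increasing union of the connected open sets $B(0,1)\setminus\overline{U_k}$. By compactness, an open set that contains $K$ also contains some $U_k$. Therefore
\begin{equation}\label{eq:capK}
\Capacity(K)\geq c>0.
\end{equation}

\section{Elliptic measure of \texorpdfstring{$K$}{K}}\label{sec:elliptic}

Let $A$ be any uniformly elliptic matrix in $\Omega$, and write $\omega=\omega_{\Omega,A}$. We use the standard fact, valid in every bounded domain, that the Perron solution with smooth data is the weak solution of the Dirichlet problem:\footnote{See \cite[Chapter 9]{HKM} or \cite[Proposition 3.8]{BBM}. Wiener's exhaustion argument proves it directly. Exhaust $\Omega$ by smooth domains $\Omega_j\Subset\Omega$, and solve $L_A(f+w_j)=0$ in $\Omega_j$ with $w_j\in W_0^{1,2}(\Omega_j)$. By the computation \eqref{eq:energy}, the $w_j$ are bounded in $W^{1,2}_0(\Omega)$. A function in Perron's upper class for $f$ is at least $f-\varepsilon$ near $\partial\Omega$, hence at least $f+w_j-\varepsilon$ in $\Omega_j$ for large $j$ by the maximum principle. The lower class is symmetric. So $w_j\to h_f-f$ pointwise, and therefore weakly in $W_0^{1,2}(\Omega)$.}
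\begin{equation}\label{eq:weak}
h_f-f\in W_0^{1,2}(\Omega)\quad\text{for all }f\in C^\infty(\R^n).
\end{equation}

\subsection{Small subsets of \texorpdfstring{$K$}{K} are null}

\begin{lemma}\label{lemma:null}
If $F\subset K$ and $\PP_0^s(F)<\infty$ for some $s<n$, then $\omega(\overline F)=0$.
\end{lemma}

\begin{proof}
Suppose that $F$ meets $M_k$ of the balls forming $U_k$, and pick a point of $F$ in each. These points are at mutual distance at least $\delta_k/2$, so the balls of radius $\delta_k/4$ around them are disjoint. Thus $M_k(\delta_k/2)^s\leq\PP_0^s(F)+1$ for large $k$. Since $\overline F\subset K\subset U_k$, the balls of $U_k$ that meet $F$ also cover $\overline F$, and by \eqref{eq:delta}
$$
\Capacity(\overline F)\leq M_k\,\delta_k^n\log(1/\delta_k)\xrightarrow{k\to\infty}0.
$$
Mollifying admissible functions, we find smooth $f_j\geq0$ with $f_j=1$ on $\overline F$ and $\|f_j\|\to0$. By \eqref{eq:weak}, we may test the equation $L_Ah_{f_j}=0$ with $w=h_{f_j}-f_j$, which gives
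\begin{equation}\label{eq:energy}
\lambda^{-1}\|\nabla w\|_{L^2(\Omega)}^2\leq\int_\Omega\langle A\nabla w,\nabla w\rangle=-\int_\Omega\langle A\nabla f_j,\nabla w\rangle\leq\lambda\|f_j\|\,\|\nabla w\|_{L^2(\Omega)}.
\end{equation}
By Poincar\'e's inequality in $W_0^{1,2}(\Omega)$, we get $\|h_{f_j}\|_{L^2(\Omega)}\lesssim_\lambda\|f_j\|\to0$. A subsequence of $h_{f_j}$ then tends to $0$ at some point $x\in\Omega$. As $\omega^x(\overline F)\leq h_{f_j}(x)$, the lemma follows.
\end{proof}

\subsection{The whole of \texorpdfstring{$K$}{K} is not null}

\begin{lemma}\label{lemma:positive}
We have $\omega(K)>0$.
\end{lemma}

\begin{proof}
Take $f\in C_c^\infty(B(0,1))$ equal to $1$ near $K$. If $\omega(K)=0$, then $h_f\equiv0$, because $f$ vanishes on $\partial\Omega\setminus K$. By \eqref{eq:weak} there are then $g_j\in C_c^\infty(\Omega)$ with $g_j\to f$ in $W^{1,2}(\Omega)$. Each $f-g_j$ lies in $C_c^\infty(B(0,1))$ and equals $1$ near $K$, so its gradient vanishes outside $\Omega$. Poincar\'e's inequality in $W_0^{1,2}(B(0,1))$ now yields
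$$
\Capacity(K)\leq\|f-g_j\|^2\lesssim\int_\Omega|\nabla(f-g_j)|^2\xrightarrow{j\to\infty}0,
$$
contrary to \eqref{eq:capK}.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be the domain of Section~\ref{sec:construction}, let $A$ be uniformly elliptic, and let $\omega=\omega_{\Omega,A}$. Suppose that $\dim_PE<n$. By definition, there are $s<n$ and sets $E_1,E_2,\dots$ covering $E$ with $\PP_0^s(E_i)<\infty$. Lemma~\ref{lemma:null}, applied to each $K\cap E_i$, shows that $\omega(K\cap E)=0$. By Lemma~\ref{lemma:positive}, the set $E^c$ cannot be $\omega$-null as well. So every set of full measure has packing dimension $n$, that is, $\dim_P\omega=n$.
\end{proof}

\begin{remark}
The same proof gives a sharper statement. Let $\varphi$ be continuous and increasing, with $\varphi(0)=0$ and $\varphi(t)/t^n\to\infty$ as $t\to0$, and define $\PP^\varphi$ by using $\varphi(2\rho_i)$ in place of $(2\rho_i)^s$. Replace the left side of \eqref{eq:delta} with
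$$
\psi(\delta)\coloneqq\min\big\{\delta^{n-1/2},\ (\delta^n\varphi(\delta/2))^{1/2}\big\}.
$$
Then $\psi(\delta)=o(\delta^{n-1})$ gives $r\leq\delta/4$, while $\delta^n=o(\psi(\delta))$ gives Lemma~\ref{lemma:lattice}, and $\psi(\delta)=o(\varphi(\delta/2))$ gives Lemma~\ref{lemma:null} for $\PP_0^\varphi$. We obtain a domain, depending on $\varphi$, on which no elliptic measure is carried by a set of $\sigma$-finite $\PP^\varphi$-measure.
\end{remark}

\subsection*{AI disclosure}
This note, including its proofs, was written by an AI system.

\begin{thebibliography}{HKM06}

\bibitem[ABG26]{ABG}
M.~Albert, M.~Badger, and A.~Genschaw, \emph{One-ring Bourgain alternative and a 5-decimal bound on the dimension of harmonic measure}, arXiv:2610.28037, 2026.

\bibitem[BBM20]{BBM}
A.~Bj\"orn, J.~Bj\"orn, and A.~Mwasa, \emph{Resolutivity and invariance for the Perron method for degenerate equations of divergence type}, arXiv:2008.00883, 2020.

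\bibitem[BJ26]{BJ}
M.~Badger and R.~Jain, \emph{Universal dimension drop for harmonic measure}, arXiv:2612.15393, 2026.

\bibitem[Bou87]{Bourgain}
J.~Bourgain, \emph{On the Hausdorff dimension of harmonic measure in higher dimension}, Invent. Math. \textbf{87} (1987), no.~3, 477--483.

\bibitem[CS26]{CS}
M.~J. Colbrook and S.~Sadeghi, \emph{A dimension-independent gap for harmonic measure}, arXiv:2612.11001, 2026.

\bibitem[GM26]{GM}
I.~Guill\'en-Mola, \emph{On the packing-dimension analogue of Bourgain's constant}, arXiv:2611.16945, 2026.

\bibitem[HKM06]{HKM}
J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Dover Publications, Mineola, NY, 2006.

\bibitem[HN13]{HN}
W.~Hansen and I.~Netuka, \emph{Unavoidable sets and harmonic measures living on small sets}, arXiv:1306.5433, 2013.

\bibitem[Hou95]{Housworth}
E.~Housworth, \emph{Packing measure analysis of harmonic measure}, J. London Math. Soc. (2) \textbf{52} (1995), no.~3, 529--533.

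\bibitem[JW88]{JW}
P.~W. Jones and T.~H. Wolff, \emph{Hausdorff dimension of harmonic measures in the plane}, Acta Math. \textbf{161} (1988), no.~1-2, 131--144.

\bibitem[LVV05]{LVV}
J.~L. Lewis, G.~C. Verchota, and A.~L. Vogel, \emph{Wolff snowflakes}, Pacific J. Math. \textbf{218} (2005), no.~1, 139--166.

\bibitem[Maz85]{Mazya}
V.~G. Maz'ya, \emph{Sobolev spaces}, Springer-Verlag, Berlin, 1985.

\bibitem[RT75]{RT}
J.~Rauch and M.~Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

\bibitem[Wol95]{Wolff}
T.~H. Wolff, \emph{Counterexamples with harmonic gradients in $\mathbf R^3$}, Essays on Fourier analysis in honor of Elias M. Stein, Princeton Math. Ser., vol.~42, Princeton Univ. Press, Princeton, NJ, 1995, pp.~321--384.

\end{thebibliography}

\end{document}
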